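\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tabularx,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\sm}{\setminus}
\newcommand{\tpc}{\textsc{Trivially Perfect Completion}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\dpt}{dp}

\title{A Short Proof of the Subexponential Bound for\\
  Trivially Perfect Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A graph is trivially perfect if it has no induced $P_4$ or $C_4$.
  \tpc{} asks whether an $n$-vertex graph~$G$ can be given this
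  property by inserting at most~$k$ edges.  Drange, Fomin, Pilipczuk,
  and Villanger solved the problem in time
  $2^{\bigO(\sqrt{k}\log k)}+\bigO(kn^4)$ by enumerating four types of
  potential maximal cliques and assembling the states of a dynamic
  program from triples of them.

  We give a short, self-contained proof of the same bound.  It rests on
  one observation: every state that the dynamic program needs is a
  connected component of $G-N[Y]$ for a set~$Y$ with
  $\binom{|Y|}{2}\leq k$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The subject of this note is the following graph modification problem.

\medskip\noindent
\begin{tabularx}{\textwidth}{|l X|}
  \hline
  \multicolumn{2}{|l|}{\tpc}\\
  Input: & An $n$-vertex graph $G$ and an integer $k\geq 0$.\\
  Parameter: & $k$\\
  Question: & Can one insert at most $k$ edges into $G$ and obtain a
  graph with no induced $P_4$ or $C_4$?\\
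  \hline
\end{tabularx}
\medskip

A solution can be viewed as a recursive way of taking~$G$ apart: remove
a separator, pay for joining it to all remaining vertices, and continue
in each component.  The difficulty lies in bounding the number of
vertex sets that this recursion has to visit.

\paragraph{Parameterized algorithms for completion problems}
The branching algorithm of Cai~\cite{cai} solves the problem in time
$2^{\bigO(k)}n^{\bigO(1)}$.  Fomin and Villanger~\cite{fv} brought the
exponent down to $\bigO(\sqrt{k}\log k)$ for completion to chordal
graphs, and similar bounds followed for split graphs~\cite{ghosh} and
interval graphs~\cite{interval}.  For trivially perfect graphs this is
the main theorem of Drange, Fomin, Pilipczuk, and
Villanger~\cite{dfpv}.  We know of no later proof that simplifies
theirs.  The recently announced subexponential algorithms for
\textsc{3-Sat} have led to $2^{o(k)}n^{\bigO(1)}$ bounds for further
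modification problems~\cite{kundu,tsur}, but the exponents obtained in
that way are of the form $k^{1-o(1)}$.

The algorithm of~\cite{dfpv} starts with a polynomial kernel, quoted
from Guo~\cite{guo}.  Guo only sketched that kernel, and Drange and
Pilipczuk~\cite{dp} later gave a full proof of a larger one.  A simple
kernel with $2k^2+2k$ vertices was found independently by Cao and
Ke~\cite{caoke} and by Bathie, Bousquet, and Pierron~\cite{bbp}.

Most of the proof in~\cite{dfpv} concerns what happens after
kernelization.  It develops universal clique decompositions and studies
minimal completions by rearranging them.  It then classifies vertices
as cheap or expensive, and enumerates the possible maximal cliques of a
solution in four separate cases.  Three further lemmas recover the
root, internal, and leaf blocks of the decomposition from these
cliques.

\paragraph{Our results}
We prove the theorem of~\cite{dfpv}, with the same deterministic running
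time, from two short lemmas.  The first says that an optimal solution
can be built by recursively removing inclusion-minimal separators.  The
second replaces the whole enumeration:
\begin{quote}
  If $k$ edges suffice, then every connected set met in this recursion
  is a component of $G-N[Y]$ for some set~$Y$ of at most $\sqrt{2k}+1$
  vertices.
\end{quote}
For such a set~$D$ we take~$Y$ to be a minimal set that dominates
$N(D)$ from outside $N[D]$.  Every two vertices of~$Y$ then force an
added edge of their own.  The states are thus listed directly, and we
need no potential maximal cliques, no cheap vertices, and no division
into types.

The plan of kernelization, enumeration, and dynamic programming is
taken from~\cite{dfpv}, as is the form of the recurrence.
Lemma~\ref{lem:separator} is a counterpart of their lemma on minimal
completions, and it parallels the separator formula for treedepth of
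Deogun et al.~\cite{dkkm}.  Dynamic programming over components of
$G-N[x]$ was used for AT-free graphs by Broersma et al.~\cite{bkkm}.
Passing to a minimal dominating subset to get an induced matching
across a cut is a standard device, see Belmonte and
Vatshelle~\cite{bv}, and the link between such matchings and added
edges goes back to Yannakakis~\cite{yannakakis}.  Our contribution is
Lemma~\ref{lem:key} and its use in place of the enumeration
of~\cite{dfpv}.  It works equally well with any polynomial kernel.

\paragraph{Organization of the paper}
Section~\ref{sec:tp} proves the theorem, using the kernel as a black
box, as~\cite{dfpv} does.  Section~\ref{sec:kernel} proves the kernel
too, so that the argument depends on no outside result.
Section~\ref{sec:conclusion} closes with an example and a question.

\paragraph{Notation and preliminaries}
Graphs are finite and simple.  Neighborhoods are always taken in the
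graph $G=(V,E)$: for $X\subseteq V$, the set $N[X]$ consists of~$X$ and
all neighbors of its vertices, and $N(X)=N[X]\sm X$.  We identify a
connected component with its vertex set, and write $\cc(D)$ for the set
of components of $G[D]$.  A vertex is \emph{universal} in a graph if it
is adjacent to all the other vertices.

A \emph{completion} of~$G$ is a trivially perfect supergraph~$H$ on the
same vertex set.  The edges of~$H$ that are not in~$G$ are its
\emph{fill edges}.  We write $\opt(G)$ for the least possible number of
fill edges, call a completion attaining it \emph{minimum}, and
abbreviate $\opt(G[D])$ to $\opt(D)$.  Running times are stated for
$k\geq 1$.

\section{Completion to trivially perfect graphs}
\label{sec:tp}

This section is devoted to the following theorem.

\begin{theorem}[\cite{dfpv}]
  \label{thm:main}
  \tpc{} can be solved in time
  $2^{\bigO(\sqrt{k}\log k)}+\bigO(kn^4)$.
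\end{theorem}

The algorithm has three steps.
\begin{enumerate}[Step A:]
\item Reduce the instance to $\bigO(k^2)$ vertices.
\item List the components of $G-N[Y]$ for all sets~$Y$ of at most
  $\sqrt{2k}+1$ vertices.
\item Run a dynamic program with one state for each listed set.
\end{enumerate}

\subsection{Structure of trivially perfect graphs}

An \emph{obstruction} is a path $abcd$ on four vertices, not
necessarily induced, in which $ac$ and $bd$ are non-edges.  These two
pairs are its \emph{diagonals}.  The vertices of an obstruction induce
a $P_4$ or a $C_4$, and each of these graphs contains an obstruction.
So a graph is trivially perfect exactly when it has no obstruction.  We
need the following classical facts.

\begin{proposition}[\cite{wolk}]
  \label{prop:tp}
  Trivially perfect graphs are closed under induced subgraphs, disjoint
  unions, and the addition of a universal vertex.  Every connected
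  trivially perfect graph has a universal vertex.
\end{proposition}
\begin{proof}
  The closure properties hold because $P_4$ and $C_4$ are connected and
  have no universal vertex.  Let~$b$ be a vertex of maximum degree in a
  connected graph.  If~$b$ is not universal, there is a path $bcd$ with
  $d\notin N[b]$.  As $|N[c]|\leq|N[b]|$, there is also a vertex
  $a\in N[b]\sm N[c]$, and $abcd$ is an obstruction.
\end{proof}

For $B\subseteq D\subseteq V$, let $\mu(B,D)$ be the number of
non-edges of $G[D]$ with at least one end in~$B$.  This is the price of
making all vertices of~$B$ universal in $G[D]$.  The closure properties
give
\begin{equation}
  \label{eq:basic}
  \opt(D)=\sum_{C\in\cc(D)}\opt(C)
  \qquad\text{and}\qquad
  \opt(D)\leq \mu(B,D)+\opt(D\sm B).
\end{equation}

\subsection{Structure of minimum completions}

The inequality in~\eqref{eq:basic} is attained by an inclusion-minimal
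separator.

\begin{lemma}
  \label{lem:separator}
  Suppose that $G[D]$ is connected and not complete.  Then there is a
  non-empty set $B\subseteq D$ such that
  \begin{enumerate}[(i)]
  \item $\opt(D)=\mu(B,D)+\opt(D\sm B)$, and
  \item $G[D\sm B]$ has at least two components, and each of them, say
    $C$, satisfies $N(C)\cap D=B$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let~$H$ be a minimum completion of $G[D]$, and let~$U$ be its set of
  universal vertices.  A graph with only one non-edge has no
  obstruction, so~$H$ is not complete.  Thus $H-U$ is non-empty and has
  no universal vertex.  By Proposition~\ref{prop:tp} it is
  disconnected, and hence so is $G[D\sm U]$.

  Choose an inclusion-minimal $B\subseteq U$ for which $G[D\sm B]$ is
  disconnected.  It is non-empty because $G[D]$ is connected.  The
  graph~$H$ has $\mu(B,D)$ fill edges meeting~$B$, and at least
  $\opt(D\sm B)$ others.  With~\eqref{eq:basic} this gives~(i).  For
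  every $b\in B$, the graph $G[(D\sm B)\cup\{b\}]$ is connected by the
  minimality of~$B$.  So~$b$ has a neighbor in every component of
  $G[D\sm B]$, which gives~(ii).
\end{proof}

We apply the lemma recursively.

\begin{definition}[Piece]
  Every component of~$G$ is a \emph{piece}.  For each piece~$D$ that is
  not a clique, fix a set~$B_D$ as in Lemma~\ref{lem:separator}.  The
  components of $G[D\sm B_D]$ are again pieces, called the
  \emph{children} of~$D$.
\end{definition}

Let~$H$ be the graph obtained from~$G$ by joining, for each such~$D$,
every vertex of~$B_D$ to all other vertices of~$D$.  Then $H[D]$ is the
disjoint union of the graphs $H[C]$ over the children~$C$ of~$D$, with
the vertices of~$B_D$ added as universal vertices.  By induction on
$|D|$ and Lemma~\ref{lem:separator}(i), the graph $H[D]$ is a minimum
completion of $G[D]$ for every piece~$D$.  Hence~$H$ is a minimum
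completion of~$G$.

The next lemma is the heart of the proof.

\begin{lemma}
  \label{lem:key}
  Every piece~$D$ is a component of $G-N[Y]$ for some $Y\subseteq V$
  with $\binom{|Y|}{2}\leq\opt(G)$.
\end{lemma}
\begin{proof}
  Let $D_0,D_1,\dots,D_r=D$ be the sequence of pieces in which~$D_0$ is
  a component of~$G$ and each $D_{i+1}$ is a child of~$D_i$.  Write
  $B_i=B_{D_i}$ for $i<r$.  A vertex $q\in N(D)$ lies in
  $D_i\sm D_{i+1}$ for some $i<r$.  It has a neighbor in $D_{i+1}$, so
  it lies in~$B_i$.  This has two consequences.
  \begin{enumerate}[(a)]
  \item $N(D)$ is a clique of~$H$, since $B_0\cup\dots\cup B_{r-1}$ is
    one.
  \item Every $q\in N(D)$ has a neighbor in~$G$ outside $N[D]$.  Indeed,
    by Lemma~\ref{lem:separator}(ii), a vertex of~$B_i$ has a neighbor
    in a child of~$D_i$ other than $D_{i+1}$.
  \end{enumerate}
  By~(b), we can choose an inclusion-minimal set
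  $Y\subseteq V\sm N[D]$ with $N(D)\subseteq N[Y]$.  The set $N[Y]$
  contains $N(D)$ and is disjoint from the connected set~$D$.
  Therefore~$D$ is a component of $G-N[Y]$.

  By minimality, each $y\in Y$ is the only $G$-neighbor in~$Y$ of some
  vertex $q_y\in N(D)$.  For distinct $y,z\in Y$, the sequence
  $y\,q_y\,q_z\,z$ is a path in~$H$, by~(a).  Since~$H$ has no
  obstruction, it contains $yq_z$ or $zq_y$.  Neither is an edge
  of~$G$, so we have found a fill edge, and its two ends determine the
  pair $\{y,z\}$.  Thus~$H$ has at least $\binom{|Y|}{2}$ fill edges.
\end{proof}

\subsection{The algorithm}

We can now prove Theorem~\ref{thm:main}.

\paragraph{Step~A.\ Kernelization}
We run the following known reduction, which is proved in
Section~\ref{sec:kernel}, and again call the resulting instance
$(G,k)$.

\begin{proposition}[\cite{bbp,caoke}]
  \label{prop:kernel}
  In time $\bigO(kn^4)$ one can either correctly reject $(G,k)$ or
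  compute an equivalent instance $(G',k')$ with $k'\leq k$ and
  $|V(G')|\leq 2k^2+2k$.
\end{proposition}

\paragraph{Step~B.\ Enumeration}
We compute the family
\[
  \C=\bigcup_{Y\subseteq V,\ |Y|\leq\sqrt{2k}+1}\cc(V\sm N[Y]).
\]
As $|V|=\bigO(k^2)$, it has $2^{\bigO(\sqrt{k}\log k)}$ members and is
found within the same time bound.  The inequality
$\binom{|Y|}{2}\leq k$ implies $|Y|\leq\sqrt{2k}+1$.  So by
Lemma~\ref{lem:key}, if $\opt(G)\leq k$, then every piece belongs
to~$\C$.

\paragraph{Step~C.\ Dynamic programming}
We compute a value $\dpt(D)$ for each $D\in\C$, in order of increasing
size.  If~$D$ is a clique, then $\dpt(D)=0$.  Otherwise
\begin{equation}
  \label{eq:dp}
  \dpt(D)=\min_{B}\Bigl(\mu(B,D)+\sum_{C\in\cc(D\sm B)}\dpt(C)\Bigr),
\end{equation}
where~$B$ ranges over the non-empty sets of the form $N(X)\cap D$ with
$X\in\C$.  Here $\dpt(C)=+\infty$ for $C\notin\C$, and an empty minimum
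is $+\infty$.  We accept if and only if
$\sum_{D\in\cc(V)}\dpt(D)\leq k$.

By~\eqref{eq:basic} and induction, $\dpt(D)\geq\opt(D)$ for all~$D$, so
only yes-instances are accepted.  Conversely, suppose that
$\opt(G)\leq k$, so that all pieces are in~$\C$.  If a piece~$D$ is not
a clique and~$X$ is one of its children, then $B_D=N(X)\cap D$ by
Lemma~\ref{lem:separator}(ii).  Hence~$B_D$ is tried in~\eqref{eq:dp}.
Lemma~\ref{lem:separator}(i) and induction now give $\dpt(D)=\opt(D)$
for every piece~$D$.  The components of~$G$ are pieces, so the
algorithm accepts.

This step takes time
$|\C|^2\cdot|V|^{\bigO(1)}=2^{\bigO(\sqrt{k}\log k)}$, and
Theorem~\ref{thm:main} follows. \qed

\section{The kernel}
\label{sec:kernel}

For completeness we prove Proposition~\ref{prop:kernel}, following Cao
and Ke~\cite{caoke}.  Nothing in this section is new.

\begin{lemma}[\cite{caoke,guo}]
  \label{lem:irrelevant}
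  If a vertex~$x$ lies on no obstruction of~$G$, then
  $\opt(G)=\opt(G-x)$.
\end{lemma}
\begin{proof}
  Clearly $\opt(G)\geq\opt(G-x)$.  We prove the other inequality by
  induction on $|V|$.  By~\eqref{eq:basic}, we may assume that~$G$ is
  connected and that~$x$ is not universal.

  Consider any $u\notin N[x]$.  A shortest path from~$x$ to~$u$ has the
  form $xvu$, since a longer one would begin with an obstruction.  This
  path cannot be extended to an obstruction at either end, so
  $N[x]\subseteq N[v]$ and $N[u]\subseteq N[v]$.  The first inclusion
  shows that $G-x$ is connected.

  Hence a minimum completion~$H$ of $G-x$ has a universal vertex~$u$.
  If $u\notin N(x)$, take~$v$ as above and exchange the names of~$u$
  and~$v$ in~$H$.  Because $N[u]\subseteq N[v]$, the new graph still
  contains $G-x$, so it is again a minimum completion.  We may
  therefore assume that~$H$ has a universal vertex $v\in N(x)$.
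  Using~\eqref{eq:basic}, then the induction hypothesis for $G-v$, and
  finally a count of the fill edges of~$H$, we get
  \[
    \opt(G)\leq\mu(\{v\},V)+\opt(G-v)
    =\mu(\{v\},V\sm\{x\})+\opt(G-\{v,x\})\leq\opt(G-x).\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
  Call two non-edges \emph{partners} if they are the diagonals of an
  obstruction.  Every completion contains at least one of any two
  partners.  So a non-edge with more than~$k$ partners belongs to every
  completion with at most~$k$ fill edges.  While such a non-edge exists,
  add it to~$G$ and decrease~$k$ by one, rejecting if~$k$ becomes
  negative.  This takes at most $k+1$ rounds of $\bigO(n^4)$ time each.

  Suppose that the resulting instance has a completion with at most~$k$
  fill edges.  Every diagonal is one of these edges or a partner of one,
  so there are at most $k^2+k$ diagonals.  Hence at most $2k^2+2k$
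  vertices lie on obstructions, and we reject if there are more.
  Otherwise we delete all vertices that lie on no obstruction.  Deleting
  a vertex creates no obstruction, so this preserves $\opt(G)$ by
  repeated use of Lemma~\ref{lem:irrelevant}.
\end{proof}

\section{Conclusion and future work}
\label{sec:conclusion}

In our proof the square root in Theorem~\ref{thm:main} comes from a
single count, that of the pairs of vertices of~$Y$.  This count is
exact in general.  Take a clique $\{q_1,\dots,q_t,d\}$ and attach a
pendant vertex~$y_i$ to each~$q_i$.  The obstructions $y_iq_iq_jy_j$
force $\binom{t}{2}$ fill edges, and removing $q_1,\dots,q_t$ one at a
time achieves this number.  Then $\{d\}$ is a piece, and it is a
component of $G-N[Y]$ only for $Y=\{y_1,\dots,y_t\}$.

The factor $\log k$ in the exponent is the cost of choosing each vertex
of~$Y$ freely from the kernel.  Can the relevant sets~$Y$ be listed more
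economically, so that the same recurrence runs in time
$2^{\bigO(\sqrt{k})}n^{\bigO(1)}$?

\begin{thebibliography}{99}

\bibitem{bbp}
G.~Bathie, N.~Bousquet, and T.~Pierron.
\newblock (Sub)linear kernels for edge modification problems towards
  structured graph classes.
\newblock In \emph{IPEC 2021}. arXiv:2105.09566.

\bibitem{bv}
R.~Belmonte and M.~Vatshelle.
\newblock Graph classes with structured neighborhoods and algorithmic
  applications.
\newblock \emph{Theoret. Comput. Sci.}, 511:54--65, 2013.

\bibitem{interval}
I.~Bliznets, F.~V. Fomin, M.~Pilipczuk, and M.~Pilipczuk.
\newblock Subexponential parameterized algorithm for interval
  completion.
\newblock \emph{ACM Trans. Algorithms}, 14(3):35:1--35:62, 2018.

\bibitem{bkkm}
H.~Broersma, T.~Kloks, D.~Kratsch, and H.~M\"uller.
\newblock Independent sets in asteroidal triple-free graphs.
\newblock \emph{SIAM J. Discrete Math.}, 12(2):276--287, 1999.

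\bibitem{cai}
L.~Cai.
\newblock Fixed-parameter tractability of graph modification problems
  for hereditary properties.
\newblock \emph{Inform. Process. Lett.}, 58(4):171--176, 1996.

\bibitem{caoke}
Y.~Cao and Y.~Ke.
\newblock Improved kernels for edge modification problems.
\newblock In \emph{IPEC 2021}. arXiv:2104.14510.

\bibitem{dkkm}
J.~S. Deogun, T.~Kloks, D.~Kratsch, and H.~M\"uller.
\newblock On the vertex ranking problem for trapezoid, circular-arc and
  other graphs.
\newblock \emph{Discrete Appl. Math.}, 98:39--63, 1999.

\bibitem{dfpv}
P.~G. Drange, F.~V. Fomin, M.~Pilipczuk, and Y.~Villanger.
\newblock Exploring subexponential parameterized complexity of
  completion problems.
\newblock In \emph{STACS 2014}. arXiv:1309.4022.

\bibitem{dp}
P.~G. Drange and M.~Pilipczuk.
\newblock A polynomial kernel for trivially perfect editing.
\newblock \emph{Algorithmica}, 80(12):3481--3524, 2018.

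\bibitem{fv}
F.~V. Fomin and Y.~Villanger.
\newblock Subexponential parameterized algorithm for minimum fill-in.
\newblock \emph{SIAM J. Comput.}, 42(6):2197--2216, 2013.

\bibitem{ghosh}
E.~Ghosh, S.~Kolay, M.~Kumar, P.~Misra, F.~Panolan, A.~Rai, and
  M.~S. Ramanujan.
\newblock Faster parameterized algorithms for deletion to split graphs.
\newblock \emph{Algorithmica}, 71(4):989--1006, 2015.

\bibitem{guo}
J.~Guo.
\newblock Problem kernels for NP-complete edge deletion problems: split
  and related graphs.
\newblock In \emph{ISAAC 2007}, pages 915--926.

\bibitem{kundu}
M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi.
\newblock After ETH: Foundations of subexponential parameterized
  algorithms.
\newblock arXiv:2612.03668, 2026.

\bibitem{tsur}
D.~Tsur.
\newblock Subexponential parameterized algorithms for graph modification
  problems.
\newblock arXiv:2612.04656, 2026.

\bibitem{wolk}
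E.~S. Wolk.
\newblock The comparability graph of a tree.
\newblock \emph{Proc. Amer. Math. Soc.}, 13:789--795, 1962.

\bibitem{yannakakis}
M.~Yannakakis.
\newblock Computing the minimum fill-in is NP-complete.
\newblock \emph{SIAM J. Algebraic Discrete Methods}, 2(1):77--79, 1981.

\end{thebibliography}

\end{document}
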